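\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{The phase transition in two-dimensional causal set quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two-dimensional causal set quantum gravity is a Gibbs measure on permutations of size $n$, whose Hamiltonian is the Benincasa--Dowker action of the associated partial order. Since the work of Surya (2012), simulations have indicated a transition from a continuum phase to a crystalline one. We prove that this transition exists and is of first order. For every smearing parameter $\eps\in(0,1)$, it occurs at inverse temperature $(\log n-1+o(1))/(2\eps^2n)$. This corrects the numerically fitted law, which is proportional to $1/n$.

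Below the transition, the model is close in total variation to a random sample of flat spacetime. Above it, all but $o(n)$ points form at most three layers. The results rest on a large deviation principle for the permuton in the critical window, which we prove for any base measure with a positive continuous density.
\end{abstract}

\subjclass[2020]{60F10, 05A05, 06A07, 82B26, 83C45}
\keywords{Causal sets, random permutations, permutons, Gibbs measures, first-order phase transition}

\maketitle

\section{Introduction}

Causal set theory describes spacetime by a partial order, and replaces the gravitational path integral by a sum over finite orders \cite{BLMS,Sur19}. A basic question is whether this sum is dominated by orders that resemble a continuum. The standard test case is the model of Brightwell, Henson and Surya \cite{BHS}, where the sum runs over two-dimensional orders, that is, over permutations. Surya \cite{Sur12} weighted these orders by the Benincasa--Dowker action \cite{BD} at inverse temperature $\beta$, and observed a continuum phase and a layered phase in Monte Carlo simulations. Glaser, O'Connor and Surya \cite{GOS} gave numerical evidence that the transition is of first order, and fitted its location. To our knowledge, even the existence of the transition has not been proved.

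In this paper we determine the phase diagram of the model, by treating it as a Gibbs permutation model in the spirit of Borga, Das, Mukherjee and Winkler \cite{BDMW}. We begin with the definition. Throughout, $\lambda$ denotes Lebesgue measure, and $\mu$ is a probability measure on $[0,1]^2$ with a continuous, strictly positive density $\rho$.

\begin{definition}\label{def:model}
A permutation $\tau\in S_n$ defines a partial order on $[n]$, in which $i\prec j$ if $i<j$ and $\tau(i)<\tau(j)$. For comparable $i$ and $j$, let $r_{ij}$ be the number of elements strictly between them. The pair is a \emph{link} if $r_{ij}=0$. Given $\eps\in(0,1]$ and a binomial variable $B_r$ with parameters $(r,\eps)$, put
\[
f(r):=\P(B_r=0)-2\P(B_r=1)+\P(B_r=2),\qquad H(\tau):=\sum_{i\prec j}f(r_{ij}).
\]
The \emph{Benincasa--Dowker action} with smearing parameter $\eps$ is $S(\tau):=4\eps n-8\eps^2H(\tau)$.

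Let $\pi_{n,\mu}$ be the \emph{$\mu$-random permutation}, which records the relative order of $n$ independent points with law $\mu$. The model at inverse temperature $\beta\ge0$ is the law of $\pi_{n,\mu}$ reweighted by $e^{-\beta S}$. In the variables
\[
b:=2\eps^2n\beta,\qquad Y:=4H/n^2,
\]
it is the probability measure
\[
Q_{n,b}(\tau):=\frac{e^{bnY(\tau)}\,\P(\pi_{n,\mu}=\tau)}{Z_n(b)},\qquad Z_n(b):=\E\, e^{bnY(\pi_{n,\mu})}.
\]
\end{definition}

\begin{remark}
The model of \cite{Sur12,GOS} is the case $\mu=\lambda$, and we use their normalization of the action. In null coordinates, the order of $\pi_{n,\mu}$ is the causal order of $n$ random points in a diamond with metric proportional to $-\rho\,dx\,dy$. Thus $\mu=\lambda$ is flat spacetime.
\end{remark}

Except in Proposition \ref{prop:one}, we fix $\eps\in(0,1)$, as in the simulations.

\subsection{Permutons and large deviations}

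A \emph{permuton} is a probability measure on $[0,1]^2$ with uniform marginals; see \cite{Hoppen} and the survey \cite{BFW}. The space $\tM$ of permutons is compact for weak convergence, which we metrize by the supremum distance $\dist$ between distribution functions. We identify $\tau\in S_n$ with the permuton $\gamma_\tau$ that spreads mass $1/n$ uniformly on each square $(\frac{i-1}n,\frac in]\times(\frac{\tau(i)-1}n,\frac{\tau(i)}n]$.

If $\nu$ has continuous marginals, let $\mathcal O(\nu)\in\tM$ be its image under its two marginal distribution functions. Write $D(\cdot|\cdot)$ for relative entropy. By \cite[Theorem 1.6 and Remark 1.5]{BDMW}, $\pi_{n,\mu}$ satisfies a large deviation principle (LDP) on $\tM$ with speed $n$ and good rate function
\begin{equation}\label{eq:BDMW}
I_\mu(\gamma):=\inf\{D(\nu|\mu):\mathcal O(\nu)=\gamma\}.
\end{equation}
In the uniform case this reduces to $I_\lambda=D(\cdot|\lambda)$; see also \cite{KKRW}. The idea behind \eqref{eq:BDMW} is to apply Sanov's theorem to the sample and then to optimize over the marginals, which the permutation does not see.

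Large deviations under pattern avoidance, where the limits are singular permutons, are studied in \cite{BDFKM}. In causal set theory, layered orders have been analyzed in the oscillatory sum over all partial orders \cite{LC,CCS}, which is a different model from ours.

\subsection{Large deviation principle in the critical window}

The crystalline phase consists of singular permutons, on which $I_\mu$ is infinite. We therefore apply the idea of \cite{BDMW} to one permutation at a time. For a probability measure $\alpha$ on $[0,1]$, let $q_\alpha$ be its quantile function. For $\gamma\in\tM$, set
\begin{equation}\label{eq:Lambda}
\Lambda_\mu(\gamma):=\sup_{\alpha_1,\alpha_2}\Big\{\int\log\rho\big(q_{\alpha_1}(x),q_{\alpha_2}(y)\big)\,d\gamma(x,y)-D(\alpha_1|\lambda)-D(\alpha_2|\lambda)\Big\}.
\end{equation}

\begin{proposition}\label{prop:single}
The function $\Lambda_\mu$ is continuous on $\tM$, and uniformly over $\tau\in S_n$,
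\[
\P(\pi_{n,\mu}=\tau)=\frac1{n!}\exp\big(n\Lambda_\mu(\gamma_\tau)+o(n)\big).
\]
Moreover $I_\mu=D(\cdot|\lambda)-\Lambda_\mu$.
\end{proposition}

For the increasing permutation, this is the variational problem for records of Deuschel and Zeitouni \cite{DZ95}.

\begin{definition}
For $s\in[0,\frac12]$, let $\gamma^s$ be the permuton carried by the antidiagonals of the squares $[0,s]^2$, $[s,s+\frac12]^2$ and $[s+\frac12,1]^2$. We call these permutons \emph{crystals}, and put
\[
\cC:=\{\gamma^s:0\le s\le\tfrac12\},\qquad c_\mu:=-1-\max_{\gamma\in\cC}\Lambda_\mu(\gamma).
\]
The set $\cC$ is compact. Since $\Lambda_\lambda=0$, we have $c_\lambda=-1$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $c\in\R$ and $b_n=\log n+c+o(1)$. Then:
\begin{enumerate}[(i)]
\item $\frac1n\log Z_n(b_n)\to(c-c_\mu)_+$.
\item Under $Q_{n,b_n}$, the random permutation satisfies an LDP on $\tM$ with speed $n$ and good rate function
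\[
J_{\mu,c}(\gamma)=(c-c_\mu)_++\begin{cases}I_\mu(\gamma)&\text{if }\gamma\notin\cC,\\ -c-1-\Lambda_\mu(\gamma)&\text{if }\gamma\in\cC.\end{cases}
\]
\end{enumerate}
\end{theorem}

The Hamiltonians in \cite{BDMW} are pattern densities. These are continuous on $\tM$, so Varadhan's lemma applies to them. Here it does not apply: $Y$ is not continuous, and the coupling $b_n$ diverges. Our substitute is an inequality along chains (Lemma \ref{lem:det}(ii)). It shows that the points which contribute much to $H$ lie in few decreasing subsequences, so that each of them costs about $\log n$ in entropy.

\subsection{The two phases}

For sets $L,L'\subset[n]$, write $L\prec L'$ if every element of $L$ precedes every element of $L'$.

\begin{theorem}\label{thm:phases}
Let $b_n\ge0$ be any sequence.
\begin{enumerate}[(i)]
\item If $\limsup(b_n-\log n)<c_\mu$, then the total variation distance between $Q_{n,b_n}$ and the law of $\pi_{n,\mu}$ tends to $0$.
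\item If $\liminf(b_n-\log n)>c_\mu$, then under $Q_{n,b_n}$ we have $Y\to1$ and $\dist(\gamma_\tau,\cC)\to0$ in probability. With probability tending to one, all but $o(n)$ elements belong to three antichains $L_1\prec L_2\prec L_3$ with $|L_2|=n/2+o(n)$. One of $L_1,L_3$ may be empty.
\end{enumerate}
\end{theorem}

The next result shows that the phases coexist at the transition, with no intermediate states. The logistic crossover is the usual signature of a first-order transition; compare \cite{BK}.

\begin{theorem}\label{thm:coex}
There is a sequence $b_n^*=\log n+c_\mu+o(1)$ such that, for every $u\in\R$, the law of $Y$ under $Q_{n,b_n^*+u/n}$ converges to
\[
\frac{1}{1+e^u}\,\delta_0+\frac{e^u}{1+e^u}\,\delta_1 .
\]
In particular, the specific heat $\beta^2\operatorname{Var}(S)$ at $b_n^*$ is $(\frac14+o(1))(n\log n)^2$.
\end{theorem}

\subsection{The model with flat base measure}

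The path sum is sometimes taken over unlabelled orders instead of permutations. This makes no difference.

\begin{corollary}\label{cor:flat}
For $\mu=\lambda$, the transition takes place at
\begin{equation}\label{eq:betac}
\beta_c(n)=\frac{\log n-1+o(1)}{2\eps^2n},
\end{equation}
in a window of width of order $n^{-2}$. Theorems \ref{thm:phases} and \ref{thm:coex} remain true, with $c_\mu=-1$, if the law of $\pi_{n,\mu}$ is replaced by the uniform law on isomorphism classes of orders of dimension at most two.
\end{corollary}

\begin{remark}
The leading term of the fit in \cite{GOS} is $\beta_c\approx1.66/(\eps^2n)$, obtained from sizes $n\le90$. By \eqref{eq:betac}, this law fails asymptotically. The two agree at the simulated sizes, since $(\log n-1)/2\approx1.66$ for $n=75$. The same paper uses two-layer orders to predict the behavior at large $\beta$, and suggests that the continuum phase has constant negative curvature. Theorem \ref{thm:phases}(i) shows that, for fixed $\eps$ and large $n$, no test can tell a sample of that phase from a sample of flat spacetime.
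\end{remark}

For the unsmeared action we locate the transition to leading order only.

\begin{proposition}\label{prop:one}
Let $\eps=1$. The conclusion of Theorem \ref{thm:phases}(i) holds if $\limsup b_n/\log n<1$. If $\liminf b_n/\log n>1$, then $Y\to1$ in probability under $Q_{n,b_n}$.
\end{proposition}

\subsection{Open problems}
\begin{itemize}
\item For $\mu=\lambda$, the rate function in Theorem \ref{thm:main} is constant on $\cC$. What is the limit law of the parameter $s$ in the crystalline phase?
\item For $\eps=1$ we have $f(2)=f(0)$, so there are more near-minimizers of the action. What replaces the constant $c_\mu$?
\item The Lorentzian path sum corresponds to imaginary $\beta$, which we do not treat. Where are the complex zeros of $Z_n$?
\end{itemize}

\bigskip

\noindent\textbf{Organization of the paper.} Section \ref{sec:ldp} proves Proposition \ref{prop:single} and Theorem \ref{thm:main}. Section \ref{sec:app} derives the results on the phase diagram. Appendix \ref{app} contains the fluctuation estimates needed for convergence in total variation.

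\section{Proof of the large deviation principle}\label{sec:ldp}

From now on $n$ is large, and $C,\kappa$ denote positive constants that do not depend on $n$ and may change from line to line. The symbols $\P$ and $\E$ refer to $\pi_{n,\mu}$.

\subsection{The probability of a single permutation}

\begin{proof}[Proof of Proposition \ref{prop:single}]
Let $U_{(1)}<\dots<U_{(n)}$ and $V_{(1)}<\dots<V_{(n)}$ be the order statistics of two independent uniform samples in $[0,1]$. Sorting both coordinates of the $\mu$-sample gives
\begin{equation}\label{eq:sort}
n!\,\P(\pi_{n,\mu}=\tau)=\E\prod_{i=1}^n\rho\big(U_{(i)},V_{(\tau(i))}\big).
\end{equation}
Let $\Phi(\gamma,\alpha_1,\alpha_2)$ be the integral in \eqref{eq:Lambda}, and let $\alpha_1^n,\alpha_2^n$ be the empirical measures of the two samples. The product in \eqref{eq:sort} equals $\exp(n\Phi(\gamma_\tau,\alpha_1^n,\alpha_2^n))$.

Weak convergence on $[0,1]$ is convergence of quantile functions in $L^1$. As $\gamma$ has uniform marginals and $\log\rho$ is uniformly continuous, $\Phi$ is continuous in $(\alpha_1,\alpha_2)$, uniformly in $\gamma$. For fixed $(\alpha_1,\alpha_2)$, the integrand is bounded and is continuous outside countably many horizontal and vertical lines. These lines are null for every permuton, so $\Phi$ is continuous in $\gamma$. Hence $\Phi$ is jointly continuous on a compact space, and so uniformly continuous.

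For fixed $\gamma$, Sanov's theorem and Varadhan's lemma \cite[Theorems 6.2.10 and 4.3.1]{DZ} give
\[
\tfrac1n\log\E\exp\big(n\Phi(\gamma,\alpha_1^n,\alpha_2^n)\big)\to\Lambda_\mu(\gamma).
\]
The left-hand sides are equicontinuous in $\gamma$. So the convergence is uniform and $\Lambda_\mu$ is continuous.

Finally, we have shown that the law of $\pi_{n,\mu}$ is the uniform law tilted by $\exp(n\Lambda_\mu+o(n))$. It therefore satisfies an LDP with rate function $D(\cdot|\lambda)-\Lambda_\mu$. Rate functions are unique, so this equals $I_\mu$.
\end{proof}

We also note from \eqref{eq:sort} that $\P(\pi_{n,\mu}=\tau)\le(\max\rho)^n/n!$ for all $n$ and $\tau$.

\subsection{Tail bounds for the action}\label{sec:tails}

Everything in this subsection is valid for $\eps\in(0,1]$. We have $f(0)=1$, $|f|\le2$, $f(r)\le1-3\P(B_r=1)$, and $|f(r)|\le Cq^r$ for some $q<1$. Define $g(0):=1$ and, for $r\ge1$,
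\[
g(r):=\min\Big\{\max\big(\tfrac12,\sup_{r'\ge1}f(r')\big),\,Cq^r\Big\}.
\]
Then $g$ is nonincreasing, decays exponentially, and satisfies $f\le g$ and $|f|\le4g$. If $\eps<1$, then $g(1)<1$.

Put $g_{ij}:=g(r_{ij})$ for comparable pairs and $g_{ij}:=0$ otherwise. Let
\[
G:=\sum_{i<j}g_{ij},\qquad d_i:=\sum_jg_{ij},\qquad\text{so that}\qquad H\le G,\quad |H|\le4G.
\]

\begin{lemma}\label{lem:det}
There are constants $C_1,C_2$ such that the following hold for every $\tau\in S_n$.
\begin{enumerate}[(i)]
\item If $V\subset[n]$ has $m$ elements, then $\sum_{\{i,j\}\subset V}g_{ij}\le m^2/4+C_1m$.
\item For every chain $K$ we have $\sum_{i\in K}d_i\le C_2n$. Consequently, for $t>0$, the set $\{i:d_i\ge t\}$ is a union of at most $C_2n/t$ antichains.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ We use the classical triangle count \cite{MM}. Join $i,j\in V$ if they are comparable and $r_{ij}\le r$, and let $e_r$ be the number of edges. A triangle is a chain $i\prec l\prec j$, and each edge $i\prec j$ admits at most $r$ choices of $l$. So there are at most $re_r$ triangles. An edge $ij$ lies in at least $\deg i+\deg j-m$ triangles. By the Cauchy--Schwarz inequality,
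\[
3re_r\ge\sum_{i\in V}(\deg i)^2-me_r\ge\frac{4e_r^2}{m}-me_r,
\]
and therefore
\begin{equation}\label{eq:er}
e_r\le m^2/4+3rm/4.
\end{equation}
The sum to be bounded is $\sum_ra_re_r$, where $a_r:=g(r)-g(r+1)\ge0$. Since $\sum_ra_r=1$, the claim holds with $C_1:=\frac34\sum_rra_r$.

$(ii)$ Fix $j$, and list the elements of $K$ below $j$ from the top down. The $l$-th of them, say $i$, has $r_{ij}\ge l-1$. The same applies to the elements above $j$, listed upwards. Hence $\sum_{i\in K}g_{ij}\le C_2:=2\sum_rg(r)$, and we sum over $j$. It follows that chains in $\{i:d_i\ge t\}$ have at most $C_2n/t$ elements. An order whose chains have at most $h$ elements is a union of $h$ antichains.
\end{proof}

In particular, $Y\le4G/n^2\le1+4C_1/n$ and $|Y|\le5$. The upper bound is nearly attained. Let $\tau^s_n$ be the permutation whose order consists of antichains $L_1\prec L_2\prec L_3$ with $|L_1|=\lfloor sn\rfloor$ and $|L_2|=\lfloor n/2\rfloor$. It has $\lfloor n^2/4\rfloor$ links, and its other comparable pairs have $r_{ij}=\lfloor n/2\rfloor$. Thus
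\begin{equation}\label{eq:crystal}
H(\tau_n^s)\ge n^2/4-1,\qquad \gamma_{\tau^s_n}\to\gamma^s.
\end{equation}

At most $h^{2m}$ permutations of size $m$ are unions of $h$ antichains. Indeed, such a permutation is determined by which antichain contains each position and each value.

\begin{lemma}\label{lem:tail}
The following bounds hold.
\begin{enumerate}[(i)]
\item For fixed $x\in(0,1]$, we have $\P(G\ge xn^2/4)\le\exp\big(-(\sqrt x-o(1))\,n\log n\big)$.
\item For all $t\ge n^{7/4}$, we have $\P(G\ge t)\le\exp\big(-\frac14\sqrt t\log n\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that for integers $m\ge0$ and reals $w>0$,
\begin{equation}\label{eq:master}
\P\big(G\ge m^2/4+C_1m+w\big)\le\sum_{i>m}\Big(\frac{Cn^3\log^2n}{w^2}\Big)^i.
\end{equation}
The event is empty if $m\ge n$, so let $m<n$. Sort the degrees as $d_{(1)}\ge d_{(2)}\ge\cdots$, and apply Lemma \ref{lem:det}(i) to the $m$ elements of largest degree. On the event in \eqref{eq:master} we get $\sum_{i>m}d_{(i)}\ge w$. So some $i>m$ satisfies $i\,d_{(i)}\ge w/(1+\log n)$. By Lemma \ref{lem:det}(ii), some $i$ points of the sample then form a union of at most $h:=C_2ni(1+\log n)/w$ antichains. For a given $i$, this has probability at most
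\[
\binom ni\frac{(\max\rho)^ih^{2i}}{i!}\le\Big(\frac{Cnh^2}{i^2}\Big)^i,
\]
which proves \eqref{eq:master}.

For $(i)$, take $m=\lfloor(\sqrt x-\delta)n\rfloor$ and $w=\kappa n^2$, with $\kappa$ small in terms of $x$ and $\delta$. The base in \eqref{eq:master} is $O(n^{-1}\log^2n)$, and $\delta>0$ is arbitrary. For $(ii)$, take $m=\lfloor\sqrt t\rfloor$ and $w=t/2$. The base is then at most $n^{-1/3}$.
\end{proof}

Let $0\le b_n\le(a+o(1))\log n$, $x_0\in[0,1]$ and $y>0$. Cut the range of $4G/n^2$ into short intervals, and use Lemma \ref{lem:tail}(i) and $Y\le4G/n^2$ on each of them. This gives
\begin{equation}\label{eq:laplace}
\limsup_{n\to\infty}\frac{\log\E\big[e^{b_nnY};\,4G/n^2\ge x_0,\ Y\le y\big]}{n\log n}\le\max_{x\in[x_0,1]}\big\{a\min(x,y)-\sqrt x\big\}.
\end{equation}
The energy gained is linear in $x$ while the entropy lost is concave in $x$. This is the reason why the transition is discontinuous.

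\subsection{Orders with almost minimal action}

Here we use $\eps<1$. Part (i) of the next lemma is a stability statement of Erd\H{o}s--Simonovits type \cite{Sim}.

\begin{lemma}\label{lem:stab}
For every $\delta>0$, the following hold for all small enough $\eta>0$ and all large $n$.
\begin{enumerate}[(i)]
\item If $Y(\tau)\ge1-\eta$, then all but $\delta n$ elements belong to antichains $L_1\prec L_2\prec L_3$ with $\big||L_2|-n/2\big|\le\delta n$. Moreover $\dist(\gamma_\tau,\cC)\le\delta$.
\item If $\frac23\log n\le b\le2\log n$, then $\sum_{\tau:Y(\tau)\ge1-\eta}e^{bnY(\tau)}\le e^{bn+\delta n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Take $V=[n]$ in \eqref{eq:er}, so that $e_0$ is the number of links. Then
\[
H\le a_0e_0+(1-a_0)n^2/4+C_1n,\qquad a_0=1-g(1)>0.
\]
Hence $e_0\ge(\frac14-\zeta)n^2$ with $\zeta:=\eta/a_0$. The graph of links has no triangles. By the Cauchy--Schwarz inequality, there is a link $x\prec y$ whose endpoints have degrees adding up to at least $4e_0/n\ge(1-4\zeta)n$.

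Let $A^+$ and $A^-$ be the sets of elements linked to $x$ from above and from below. Define $B^+$ and $B^-$ likewise for $y$. Each of these four sets is an antichain. The sets $A:=A^+\cup A^-$ and $B:=B^+\cup B^-$ are disjoint, and neither contains a link. At most $4\zeta n^2$ links meet the complement of $A\cup B$, so at least $(\frac14-5\zeta)n^2$ links join $A$ to $B$. Since $|A|+|B|\le n$, both $|A|$ and $|B|$ are within $\sqrt{5\zeta}\,n$ of $n/2$, and at most $5\zeta n^2$ pairs in $A\times B$ are not links.

No pair in $A^-\times B^+$ is a link, because $x$ and $y$ lie between its elements. So one of these two sets has at most $\sqrt{5\zeta}\,n$ elements. Reversing the order if necessary, assume that it is $B^+$. Put
\[
L_1:=A^-,\qquad L_2:=B^-,\qquad L_3:=A^+.
\]
We have $x\in L_2$ and $L_1\prec\{x\}\prec L_3$. As $L_2$ is an antichain, none of its elements lies below an element of $L_1$ or above an element of $L_3$. Therefore all but $5\zeta n^2$ pairs $(i,j)$ in $L_1\times L_2$ satisfy $i\prec j$, and the same is true in $L_2\times L_3$.

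Let $p:=\lfloor\sqrt{5\zeta}\,n\rfloor+1$. Delete from $L_1$ its $p$ elements of largest position and its $p$ elements of largest value (or all of $L_1$, if it has fewer). Delete from $L_2$ its $p$ elements of smallest position and its $p$ elements of smallest value. If a remaining pair in $L_1\times L_2$ were wrongly ordered in either coordinate, then so would be $p^2>5\zeta n^2$ deleted pairs. Thus $L_1\prec L_2$ now holds. Treat $L_2$ and $L_3$ in the same way.

In total $O(\sqrt\zeta\,n)$ elements lie outside the three layers, and $|L_2|=n/2+O(\sqrt\zeta\,n)$. Deleting $m\le n/2$ points moves $\gamma_\tau$ by $O(m/n)$, so also $\dist(\gamma_\tau,\cC)=O(\sqrt\zeta)$.

\medskip

$(ii)$ Apply $(i)$ with a small $\delta'\le\frac14$ in place of $\delta$. For each $\tau$ in the sum, fix a choice of layers, and call the other elements defects. A defect $i$ is \emph{heavy} if $d_i\ge n/16$, and \emph{light} otherwise. By Lemma \ref{lem:det}(ii), the heavy defects form a union of $h:=\lceil16C_2\rceil$ antichains.

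Suppose that there are $m$ light defects. Apply Lemma \ref{lem:det}(i) to their complement. Since $m\le n/4$, we get
\[
G\le\frac{(n-m)^2}4+C_1n+\frac{mn}{16}\le\frac{n^2}4+C_1n-\frac{3mn}8 .
\]
As $\frac32b\ge\log n$, this yields $e^{bnY}\le e^{bn+4C_1b}\,n^{-m}$.

The permutation $\tau$ is determined by the sets of positions and of values of the two kinds of defects, the sizes of the layers, and the patterns of the two kinds of defects. So the number of $\tau$ with a given $m$ is at most
\[
\Big(\sum_{j\le\delta'n}\binom nj2^j\Big)^2(n+1)^2\,h^{2\delta'n}\,m!\;\le\; e^{\delta n/2}\,n^m,
\]
provided that $\delta'$ is small. Multiply the two bounds and sum over $m$.
\end{proof}

\subsection{The large deviation bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\delta>0$, and take $\eta<\frac12$ as in Lemma \ref{lem:stab}. With $t_n:=n^2(\log n)^{-3/2}$, divide $S_n$ into
\begin{align*}
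T_1&:=\{G\le t_n\},& T_2&:=\{t_n<G\le10^{-6}n^2\},\\
T_3&:=\{G>10^{-6}n^2,\ Y<1-\eta\},& T_4&:=\{Y\ge1-\eta\}.
\end{align*}
For $T\subset S_n$ write $W(T):=\E[e^{b_nnY};T]$. We regard a set $E\subset\tM$ also as the set $\{\tau:\gamma_\tau\in E\}$.

On $T_1$ we have $|b_nnY|\le16b_nt_n/n=o(n)$. By Lemma \ref{lem:tail}(ii), $\P(T_1^c)\le\exp(-\frac14n(\log n)^{1/4})$, which is superexponentially small. Hence $W(T_1\cap E)$ obeys the large deviation upper and lower bounds with the rate function $I_\mu$ of \eqref{eq:BDMW}.

For $t_n\le t\le10^{-6}n^2$, Lemma \ref{lem:tail}(ii) and $b_n\le2\log n$ give
\[
W(t<G\le2t)\le\exp\Big(\frac{16t\log n}n-\frac{\sqrt t\log n}4\Big)\le\exp\Big(-\frac{\sqrt t\log n}8\Big).
\]
Summing over dyadic $t$, we see that $W(T_2)$ is superexponentially small. By \eqref{eq:laplace} with $a=1$ and $y=1-\eta$, we also have $W(T_3)\le\exp(-\kappa n\log n)$.

It remains to consider $T_4$. Stirling's formula gives $e^{b_nn}/n!=e^{(c+1)n+o(n)}$. So Proposition \ref{prop:single} and Lemma \ref{lem:stab} imply
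\begin{equation}\label{eq:T4}
\limsup_{n\to\infty}\frac1n\log W(T_4\cap E)\le c+1+\delta+\sup\{\Lambda_\mu(\gamma):\gamma\in E,\ \dist(\gamma,\cC)\le\delta\}.
\end{equation}
If $E$ is closed, then by compactness the supremum decreases to $\sup_{E\cap\cC}\Lambda_\mu$ as $\delta\downarrow0$. If $E$ is open and contains $\gamma^s$, we keep only the term $\tau_n^s$. By \eqref{eq:crystal} and Proposition \ref{prop:single},
\[
\liminf_{n\to\infty}\frac1n\log W(E)\ge c+1+\Lambda_\mu(\gamma^s).
\]

Thus the quantity $\max\{-\inf_EI_\mu,\ c+1+\sup_{E\cap\cC}\Lambda_\mu\}$ is an asymptotic upper bound for $\frac1n\log W(E)$ when $E$ is closed, and a lower bound when $E$ is open. Taking $E=\tM$ proves $(i)$. Dividing by $Z_n(b_n)$, and noting that $I_\mu=\infty$ on $\cC$, proves the bounds in $(ii)$. The rate function is the minimum of two lower semicontinuous functions on a compact space, so it is good.
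\end{proof}

\section{Proofs of the applications to the phase diagram}\label{sec:app}

We first show that the Gibbs weight is almost constant on orders whose action is not macroscopic. Let $h_n$ be the centering constant from Lemma \ref{lem:fluct}, which satisfies $|h_n|\le5n^{1.01}$.

\begin{lemma}\label{lem:tv}
Let $\eps\in(0,1]$ and $0\le b_n\le2\log n$. Suppose that $\E[e^{b_nnY};G>10^{-6}n^2]\le e^{-\kappa n}$. Then
\begin{equation}\label{eq:L1}
\E\big|e^{4b_n(H-h_n)/n}-1\big|\to0.
\end{equation}
In particular, the total variation distance between $Q_{n,b_n}$ and the law of $\pi_{n,\mu}$ tends to $0$.
\end{lemma}

\begin{proof}
We split the expectation into four parts. On $\{|H-h_n|\le2n^{4/5}\}$, the integrand is uniformly $o(1)$.

On the rest of $\{G\le n^{1.01}\}$, the integrand is at most $\exp(48n^{0.01}\log n)$. The probability of this part is at most $\exp(-n^{0.04})$ by Lemma \ref{lem:fluct}(ii).

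Next let $n^{1.01}\le t\le10^{-6}n^2$. On $\{t<G\le2t\}$ we have $H-h_n\le7t$, so the integrand is at most $\exp(56\,t\log n/n)$. Lemmas \ref{lem:fluct}(i) and \ref{lem:tail}(ii) give $\P(G\ge t)\le\exp(-100\,t\log n/n)$ throughout this range. The sum over dyadic $t$ therefore tends to $0$.

Finally, $\{G>10^{-6}n^2\}$ has vanishing probability, and $4b_nh_n/n=o(n)$. So its contribution vanishes by the hypothesis.

The density of $Q_{n,b_n}$ is proportional to $e^{4b_n(H-h_n)/n}$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phases}]
$(i)$ Choose $c<c_\mu$ such that $b_n\le b_n':=\log n+c$ for large $n$. We use the notation from the proof of Theorem \ref{thm:main}, at the parameter $b_n'$. Since $c+1+\max_{\cC}\Lambda_\mu=c-c_\mu<0$, the bound \eqref{eq:T4} with small $\delta$ shows that $W(T_3\cup T_4)$ is exponentially small. Now $e^{b_nnY}\le1+e^{b_n'nY}$, and $\P(G>10^{-6}n^2)$ is superexponentially small. So Lemma \ref{lem:tv} applies.

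\medskip

$(ii)$ Choose $c>c_\mu$ such that $b_n\ge b_n':=\log n+c$ for large $n$, and fix a small $\eta>0$. At the parameter $b_n'$, the total weight of $T_1\cup T_2\cup T_3$ is at most $e^{o(n)}$, while $Z_n(b_n')=e^{(c-c_\mu)n+o(n)}$. Hence $Q_{n,b_n'}(Y\ge1-\eta)\to1$. This probability is nondecreasing in $b$, so the same holds at $b_n$. We conclude by the bound $Y\le1+O(1/n)$ and Lemma \ref{lem:stab}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coex}]
The function $b\mapsto Q_{n,b}(Y\ge\frac12)$ is continuous and nondecreasing. For each $\delta>0$, by Theorem \ref{thm:phases}, it tends to $0$ at $\log n+c_\mu-\delta$ and to $1$ at $\log n+c_\mu+\delta$. It therefore takes the value $\frac12$ at some $b_n^*=\log n+c_\mu+o(1)$.

Fix $\delta\in(0,\frac12)$. If $|Y|>\delta$, then $4G/n^2>\delta/4$. We have $Z_n(b_n^*)=e^{o(n)}$ by Theorem \ref{thm:main}(i), so \eqref{eq:laplace} gives
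\[
Q_{n,b_n^*}\big(|Y|>\delta,\ Y\le1-\delta\big)\le\exp(-\kappa n\log n).
\]
Thus the law of $Y$ at $b_n^*$ converges to $\frac12(\delta_0+\delta_1)$. Replacing $b_n^*$ by $b_n^*+u/n$ multiplies the weight by $e^{uY}$, and $Y$ is bounded. This gives the limit for every $u$. The last claim follows from $\beta^2\operatorname{Var}(S)=b^2n^2\operatorname{Var}(Y)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flat}]
The first assertion is the case $c_\lambda=-1$ of the two preceding theorems.

For the second, realize the uniform law on isomorphism classes as a law $\P'$ on $S_n$, by choosing a uniform permutation in each class. There are $(1+o(1))\,n!/2$ classes \cite{ES}, so $\P'\le3\P$. All the upper bounds on weights and probabilities above, as well as \eqref{eq:L1}, therefore hold under $\P'$.

The proofs of Theorems \ref{thm:phases} and \ref{thm:coex} use only two lower bounds on the partition function. One is $Z_n\ge e^{-o(n)}$, which still holds because $\P'(T_1)\to1$. The other is the contribution of $\tau_n^s$. This permutation is alone in its class, so $\P'(\tau_n^s)\ge1/n!$. Both proofs now apply unchanged.
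\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
Section \ref{sec:tails}, Lemma \ref{lem:tv} and Appendix \ref{app} do not use $\eps<1$. If $a<1$, then $ax-\sqrt x<0$ on $(0,1]$. So \eqref{eq:laplace} with $y=2$ verifies the hypothesis of Lemma \ref{lem:tv}, and the first claim follows.

For the second, monotonicity in $b$ lets us assume that $b_n=a\log n$ with $a>1$. By \eqref{eq:crystal} and Proposition \ref{prop:single}, we have $Z_n(b_n)\ge\exp((a-1-o(1))n\log n)$. Take $x_0=0$ and $y=1-\delta$ in \eqref{eq:laplace}. By convexity, its right-hand side is $\max\{0,\,a(1-\delta)-\sqrt{1-\delta}\}$, which is less than $a-1$. Hence $Q_{n,b_n}(Y\le1-\delta)\to0$.
\end{proof}

\appendix

\section{Fluctuations of the action under the base measure}\label{app}

\begin{lemma}\label{lem:fluct}
Let $\eps\in(0,1]$. For large $n$, the following hold.
\begin{enumerate}[(i)]
\item If $n^{1.01}\le t\le n^{7/4}$, then $\P(G\ge t)\le\exp\big(-(t/n)^{1.05}\big)$.
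\item There is a number $h_n$ with $|h_n|\le5n^{1.01}$ such that $\P(|H-h_n|>2n^{4/5})\le\exp(-n^{0.04})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work with the sample of $n$ points in the square. All rectangles have sides parallel to the axes. Let $n^{0.01}\le L\le n^{0.9}$, and call two points of the square \emph{close} if they span a rectangle of area at most $L/n$.

Let $\cG$ be the event that every rectangle $R\subset[0,1]^2$ with $\lambda(R)\ge L/n$ has at least $\kappa n\lambda(R)$ sample points in its interior and at most $Cn\lambda(R)$ in its closure. Each such $R$ lies between two rectangles of comparable area with corners on the grid of mesh $n^{-2}$. Chernoff's bound and a union bound over the $O(n^8)$ grid rectangles give
\[
\P(\cG^c)\le e^{-\kappa L}.
\]
On $\cG$, every comparable pair that is not close has $r_{ij}\ge\kappa L$. Together these pairs contribute at most $1$ to $G$, and at most $1$ in absolute value to $H$. Also on $\cG$, every rectangle of area at most $8L/n$ contains at most $CL$ sample points.

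For $0\le j\le\lfloor\log_2(n/L)\rfloor$, put $u_j:=2^{-j}$ and $v_j:=\min\{1,2^{j+1}L/n\}$. Then $L/n\le u_jv_j\le2L/n$. For any two close points there is a $j$ such that their coordinates differ by at most $u_j$ and $v_j$ respectively.

\medskip

$(i)$ For each $j$, consider the four grids with cells of size $2u_j\times2v_j$, shifted by $0$ or $u_j$ horizontally and by $0$ or $v_j$ vertically. This gives $O(\log n)$ grids. Each has $O(n/L)$ cells meeting the square, of area at most $8L/n$. Almost surely, every close pair of sample points lies in a single cell of some grid.

Fix a grid, and let $w_R$ be the size of the largest antichain in the cell $R$. For given $i$ and $r$, the elements $l\succ i$ with $r_{il}=r$ form an antichain. So on $\cG$, the pairs inside $R$ contribute at most $CLw_R$ to $G$.

For integers $k_R\ge0$, a union bound over disjoint sets of sample points gives
\[
\P(w_R\ge k_R\text{ for all }R)\le\prod_R\frac{n^{k_R}}{k_R!}\cdot\frac{(CL/n)^{k_R}}{k_R!}.
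\]
Since $\sum_kz^k/(k!)^2\le e^{2\sqrt z}$, it follows that
\[
\P\Big(\sum_Rw_R\ge M\Big)\le e^{-M}\prod_R\sum_{k\ge0}\frac{(eCL)^k}{(k!)^2}\le\exp\big(-M+C'n/\sqrt L\big).
\]
Take $M=C'n/\sqrt L+L$ and sum over the grids. Outside an event of probability $e^{-\kappa L}$, we obtain
\[
G\le C\big(n\sqrt L+L^2\big)\log n .
\]
For $L=(t/n)^{1.1}$, the right-hand side is smaller than $t$ throughout the stated range. This proves $(i)$.

\medskip

$(ii)$ Take $L=n^{0.05}$, and let $H^\circ$ be the part of the sum $H$ that comes from close pairs. The points close to a given $z\in[0,1]^2$ lie in $O(\log n)$ rectangles of area at most $8L/n$. On $\cG$, there are thus at most $CL\log n$ sample points close to $z$. If the closed rectangle spanned by a close pair contains $z$, then both members of the pair are close to $z$. So there are at most $CL^2\log^2n$ such pairs.

Now compare two samples in $\cG$ that differ in $m$ points. A term of $H^\circ$ can change only if, in one of the two samples, its pair is close and its closed rectangle contains one of the $2m$ old or new positions. Hence $H^\circ$ is $K$-Lipschitz on $\cG$ for the Hamming distance $d_{\mathrm{Ham}}$, with $K=CL^2\log^2n$.

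Define $\widetilde H(\xi):=\min_{\xi'\in\cG}\{H^\circ(\xi')+Kd_{\mathrm{Ham}}(\xi,\xi')\}$ for all samples $\xi$. This function is $K$-Lipschitz and agrees with $H^\circ$ on $\cG$. It is Lebesgue measurable, because its sublevel sets are finite unions of projections of Borel sets. Put $h_n:=\E\widetilde H$. McDiarmid's inequality \cite{McD} gives
\[
\P\big(|H-h_n|>2n^{4/5}\big)\le\P(\cG^c)+2\exp\Big(-\frac{2n^{8/5}}{nK^2}\Big)\le\exp(-n^{0.04}).
\]
By $(i)$, $|H|\le4G\le4n^{1.01}$ with probability tending to one. Therefore $|h_n|\le5n^{1.01}$.
\end{proof}

\end{document}
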